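\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\B}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of Banach property (T) for $\SL_3(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Oppenheim's theorem that $\SL_3(\Z)$ has Banach property (T) with respect to every super-reflexive Banach space. The same conclusion follows for connected simple Lie groups with finite center whose Lie algebra contains $\mathfrak{sl}_3(\R)$, and for their lattices.

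The proof passes to $\SL_3$ over a ring of real sequences of at most exponential growth. Over this ring intervals become subgroups and averages become projections, and a single projection produces a fixed point.
\end{abstract}

\maketitle

\section{Introduction}

A group has Kazhdan's property (T) \cite{Kaz} if its unitary representations can have almost invariant vectors only when they have non-zero invariant vectors. Bader, Furman, Gelander and Monod \cite{BFGM} extended this notion to isometric representations on Banach spaces, and conjectured that higher rank groups satisfy it for all super-reflexive spaces. Over non-Archimedean local fields this was confirmed by Lafforgue \cite{Laf1, Laf2} and Liao \cite{Liao}.

The first real groups were handled by Oppenheim \cite{Opp}, whose main theorem concerns $\SL_3(\Z)$. He forms products of six averages over intervals in the elementary subgroups, shows that they converge by a chain of approximate moves in Heisenberg subgroups, and concludes with the bounded generation theorem of Carter and Keller \cite{CK}. De Laat and de la Salle \cite{LS} adapted this scheme to Gaussian averages and affine actions, and obtained the fixed point property for all higher rank simple Lie groups with finite center and their lattices. Recently, Yao \cite{Yao} proved strong Banach property (T) for $\SL_3(\R)$ and its lattices with respect to spaces of non-trivial type, using Bourgain's Hausdorff--Young inequality and decay estimates for integral operators.

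In this paper, we prove Oppenheim's theorem by an argument whose core, \S\ref{averaging sec} and \S\ref{fixed sec}, takes about two pages. There is no sequence of measures, there are no approximate commutation relations or error terms, and neither Fourier analysis nor the Carter--Keller theorem is used.

\subsection{Uniformly convex and super-reflexive spaces}

We say that a Banach space $\B$ is \emph{uniformly convex} if for each $0<\varepsilon\leq 2$ there is $0<\delta(\varepsilon)\leq 1$ such that
$$\Vert\xi\Vert,\Vert\eta\Vert\leq 1 \text{ and } \Vert\xi-\eta\Vert\geq\varepsilon \quad\Longrightarrow\quad \left\Vert\frac{\xi+\eta}{2}\right\Vert\leq 1-\delta(\varepsilon).$$
The \emph{super-reflexive} spaces are exactly those that can be given an equivalent uniformly convex norm \cite[Theorem A.6]{BL}. We use nothing else about them.

\subsection{Banach property (T) for $\SL_3(\Z)$ and simple Lie groups}

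By a \emph{representation} $\pi$ of a topological group $G$ on $\B$ we mean a strongly continuous representation by linear isometries. Its space of invariant vectors is denoted $\B^{\pi(G)}$. It has \emph{almost invariant vectors} if
$$\inf_{\Vert\xi\Vert=1}\ \sup_{g\in K}\Vert\pi(g)\xi-\xi\Vert=0$$
for all compact $K\subseteq G$.

\begin{definition}[\cite{BFGM}]
The group $G$ has \emph{property $(T_\B)$} if there is no representation $\pi$ of $G$ on $\B$ whose quotient on $\B/\B^{\pi(G)}$ has almost invariant vectors.
\end{definition}

Our goal is the following result:

\begin{theorem}[{\cite[Theorem 1.2]{Opp}}]
\label{main thm}
Property $(T_\B)$ holds for $\SL_3(\Z)$ whenever $\B$ is super-reflexive.
\end{theorem}

As in \cite{Opp}, the Howe--Moore theorem carries the result to a larger family of groups, which includes $\SL_n(\R)$ and $\SL_n(\Z)$ for all $n\geq 3$:

\begin{theorem}[{\cite[Theorem 1.3]{Opp}}]
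\label{Lie thm}
Suppose that $G$ is a connected simple real Lie group with finite center whose Lie algebra contains $\mathfrak{sl}_3(\R)$. Then property $(T_\B)$ holds for $G$ and for each lattice in $G$ whenever $\B$ is super-reflexive.
\end{theorem}

\subsection{Applications}

Along the way we show that every continuous affine isometric action of $\SL_3(\R)$ on a uniformly convex space has a fixed point (Theorem \ref{real thm}), a result due to de Laat and de la Salle \cite{LS}. We also recall that Theorem \ref{Lie thm} implies that, for fixed $n\geq3$, the Cayley graphs of the congruence quotients of $\SL_n(\Z)$ are super-expanders. See \cite[\S 9]{Opp} for this deduction.

\subsection{A fixed point theorem over a ring of sequences}

We now describe the proof. Let $\Lambda_a$ be the set of real sequences that are $O(2^{an})$, taken modulo an ultrafilter, and let $\Lambda=\bigcup_{a\in\R}\Lambda_a$. A rescaled ultralimit of actions of $\SL_3(\R)$ is an action of $\SL_3(\Lambda)$, and it is enough to find a fixed point for the latter. Two features of the ring $\Lambda$ make this easy. First, $\Lambda_a$ is an additive group, unlike an interval, so averaging over it is a projection. Second, the index $a$ is real, so a range of scales can be cut into as many pieces as we like.

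We start with a point $\xi$ fixed by $\SL_3(\Lambda_0)$ and average it over the elementary subgroup $e_{1,2}(\Lambda_3)$. The main step (Theorem \ref{Heisenberg thm}) is that the average is fixed by $e_{2,3}(\Lambda_{-1})$ and $e_{3,1}(\Lambda_{-1})$. Indeed, for every $N$ the obstruction is a sum of $2N$ terms of size $O(r^N)$ with $r<1$, so it is zero. Since $3-1-1>0$, these three subgroups generate $\SL_3(\Lambda)$, and the average is a global fixed point. Finally, we pass from $\SL_3(\R)$ to $\SL_3(\Z)$ by inducing representations.

\begin{remark}
Several ingredients come from earlier work. Decomposing a vector along the center of a Heisenberg group, and gaining a constant factor from uniform convexity at each of many scales, is Oppenheim's idea \cite[\S 5]{Opp}. It has a non-Archimedean predecessor in \cite{Laf2}. From \cite{LS} we take the use of affine actions of the real group, and the commutator estimate in the proof of \cite[Lemma 4.2]{LS}. Ershov and Jaikin-Zapirain \cite{EJ} proved property (T) using three subgroups that pairwise generate groups of Heisenberg type. Rescaled limits of actions are a standard tool \cite{Sha, Gro, Sta}, and non-Archimedean fields are known to describe the asymptotic cones of simple Lie groups \cite{KSTT}. To our knowledge, the new points are the passage to $\SL_3(\Lambda)$ in this problem, the exact statement of Theorem \ref{Heisenberg thm}, and the fact that one projection suffices.

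The ultrafilter makes our proof ineffective: it gives no explicit constants. We also do not address $\operatorname{Sp}_4(\R)$, treated in \cite{LS}, or the larger class of spaces in \cite{Yao}.
\end{remark}

\paragraph{\textbf{Structure of this paper}}
Background is collected in \S\ref{prelim sec}, and two standard reductions for Banach property (T) are proved in \S\ref{T sec}. The Heisenberg group is treated in \S\ref{averaging sec}. In \S\ref{fixed sec}, we obtain fixed points for $\SL_3(\Lambda)$ and then for $\SL_3(\R)$. Theorem \ref{main thm} is deduced in \S\ref{SL sec}, and Theorem \ref{Lie thm} in \S\ref{Lie sec}.

\section{Preliminaries}
\label{prelim sec}

Banach spaces are real. This is no restriction, since a complex space can be viewed as a real one. We fix a non-principal ultrafilter $\omega$ on $\N=\{1,2,\dots\}$.

\subsection{Uniform convexity}

The \emph{ultrapower} $\B_\omega$ is the Banach space of bounded sequences $(\xi_n)$ in $\B$, modulo those with $\lim_\omega\Vert\xi_n\Vert=0$, normed by $\lim_\omega\Vert\xi_n\Vert$. We use the following classical facts (see \cite{BL} and, for the last one, \cite[Theorem 1.e.9]{LT}). If $\B$ is uniformly convex, then it is reflexive, and the following spaces are uniformly convex: its closed subspaces, its quotients, $\B_\omega$, and $L^2(\Omega;\B)$ for any probability space $\Omega$.

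\subsection{Actions with bounded orbits}

An \emph{action} on a Banach space always means an action by affine isometries, with no continuity assumed. If one orbit is bounded, then all are. For a group $A$ acting on $\B$, let $C_A(\xi)$ denote the closed convex hull of the orbit $A\xi$. The next lemma is a well-known form of the mean ergodic theorem (compare \cite{AB}).

\begin{lemma}
\label{ergodic lemma}
Let $A$ act with bounded orbits on a uniformly convex space $\B$.
\begin{enumerate}
\item For every $\xi\in\B$, the set $C_A(\xi)$ contains a point fixed by $A$.
\item If $A$ is abelian, this point is unique. We denote it by $P_A\xi$.
\item If $A$ is abelian and acts linearly, then $P_A$ is linear and $\Vert P_A\Vert\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\eta\mapsto\sup_{g\in A}\Vert\eta-g\xi\Vert$ on $C_A(\xi)$ is continuous and $A$-invariant. By uniform convexity, every minimizing sequence is Cauchy. So there is a unique minimizer, and it is fixed by $A$.

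Now let $A$ be abelian, and call a convex combination of the maps in $A$ an \emph{average}. Averages commute, are $1$-Lipschitz, and fix every point fixed by $A$. For $i=1,2$, let $\eta_i\in C_A(\xi_i)$ be a fixed point. Given $\varepsilon>0$, choose averages $M_i$ with $\Vert M_i\xi_i-\eta_i\Vert<\varepsilon$. The average $M=M_1M_2=M_2M_1$ then satisfies $\Vert M\xi_i-\eta_i\Vert<\varepsilon$ for both $i$. Taking $\xi_1=\xi_2$ gives (2). For a linear action we get $\eta_1+\eta_2\in C_A(\xi_1+\xi_2)$, so $P_A$ is additive. Homogeneity and the norm bound are clear.
\end{proof}

\begin{observation}
\label{P obs}
The map $P_A$ sends every closed convex $A$-invariant set into itself. By uniqueness, it is therefore constant on each set $C_A(\xi)$.
\end{observation}

\subsection{The ring $\Lambda$}

Identify two real sequences if they agree for $\omega$-almost every $n$. For $a\in\R$, let $\Lambda_a$ be the additive group of classes of sequences $(t_n)$ with $t_n=O(2^{an})$, and let $\tau^a\in\Lambda_a$ be the class of $(2^{an})$. These groups increase with $a$, and
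$$\Lambda_a\Lambda_b\subseteq\Lambda_{a+b}=\tau^b\Lambda_a .$$
In particular, $\Lambda_0$ and $\Lambda=\bigcup_a\Lambda_a$ are commutative unital rings. For $a\geq0$, an element of $\SL_3(\Lambda)$ with entries in $\Lambda_a$ is represented by a sequence $g_n\in\SL_3(\R)$ with $\Vert g_n\Vert=O(2^{an})$. Here and below, real matrices carry the Euclidean operator norm.

\subsection{Steinberg relations in $\SL_3(\Lambda)$}

For $i\neq j$ and $t\in\Lambda$, let $e_{i,j}(t)$ be the matrix that differs from the identity only by the entry $t$ in position $(i,j)$. Write $[g,h]=g^{-1}h^{-1}gh$. Each $e_{i,j}$ is a homomorphism on $(\Lambda,+)$, and for distinct $i,j,k$,
\begin{equation}
\label{Steinberg eq}
[e_{i,j}(t),e_{j,k}(s)]=e_{i,k}(ts).
\end{equation}
Moreover, $e_{i,k}(\Lambda)$ commutes with $e_{i,j}(\Lambda)$ and with $e_{j,k}(\Lambda)$.

\begin{lemma}
\label{generation lemma}
The matrices $e_{i,j}(t)$ generate $\SL_3(\Lambda)$.
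\end{lemma}

\begin{proof}
This is Gaussian elimination. For a unit $u$, put $w_{i,j}(u)=e_{i,j}(u)e_{j,i}(-u^{-1})e_{i,j}(u)$. Left multiplication by $w_{i,j}(1)$ exchanges two rows up to sign. Among finitely many elements of $\Lambda$, one has the largest absolute value for $\omega$-almost every $n$, and it divides the others. Hence row operations make any element of $\SL_3(\Lambda)$ triangular. Its diagonal entries are then units, so further row operations make it diagonal. Finally, the diagonal subgroup is generated by the diagonal matrices $w_{i,j}(u)w_{i,j}(-1)$, which have $u$ and $u^{-1}$ in places $i$ and $j$.
\end{proof}

\subsection{Heisenberg groups over $\Lambda$}
\label{Heisenberg subsec}

We will work with two triples of homomorphisms $x,y,z:\Lambda\to\SL_3(\Lambda)$:
$$(x(t),y(t),z(t))=(e_{1,2}(t),e_{2,3}(t),e_{1,3}(t)) \quad\text{or}\quad (e_{1,2}(t),e_{3,1}(t),e_{3,2}(-t)).$$
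In both cases $z(\Lambda)$ commutes with $x(\Lambda)$ and $y(\Lambda)$, and
$$[x(t),y(s)]=z(ts).$$
For either triple, denote
$$X_a=x(\Lambda_a),\qquad Y_a=y(\Lambda_a),\qquad Z_a=z(\Lambda_a),\qquad H=X_3Y_0Z_3 .$$
Then $H$ is a group of matrices with entries in $\Lambda_3$. Note that the groups $X_a$ are the same for the two triples.

\section{Banach property (T)}
\label{T sec}

The two propositions in this section are known, and we include proofs for the reader's convenience. The following shorthand will be useful.

\begin{definition}
A topological group has \emph{property $(T_{uc})$} if each of its representations on a uniformly convex space that has almost invariant vectors has a non-zero invariant vector.
\end{definition}

\subsection{Passing to super-reflexive spaces}

\begin{proposition}[see {\cite[\S 2]{BFGM}}]
\label{renorm prop}
If $G$ has property $(T_{uc})$, then it has property $(T_\B)$ for all super-reflexive $\B$.
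\end{proposition}

\begin{proof}
Let $\pi$ be a representation on $\B$ and let $\pi'$ be its quotient on $\B'=\B/\B^{\pi(G)}$. Suppose that the class of $\xi$ is invariant, and let $g\in G$. Then $\eta=\pi(g)\xi-\xi$ lies in $\B^{\pi(G)}$, so $\pi(g^m)\xi=\xi+m\eta$ for all $m$. This forces $\eta=0$. Thus $\pi'$ has no non-zero invariant vector.

Take an equivalent uniformly convex norm $|\cdot|$ on $\B'$, with modulus $\delta$, and put $|\xi|'=\sup_g|\pi'(g)\xi|$. This norm is invariant, and $c|\cdot|'\leq|\cdot|\leq|\cdot|'$ for some $c>0$. It is uniformly convex with modulus $\delta(c\varepsilon)$, because $|\xi-\eta|'\geq\varepsilon$ implies $|\pi'(g)\xi-\pi'(g)\eta|\geq c\varepsilon$ for all $g$. By property $(T_{uc})$, $\pi'$ has no almost invariant vectors for $|\cdot|'$, and hence none for the quotient norm.
\end{proof}

\subsection{Passing to lattices}

The next argument is Kazhdan's (see \cite[\S 1.7]{BHV}, and \cite{Laf1} for the Banach setting).

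\begin{proposition}
\label{lattice prop}
If a connected Lie group $G$ has property $(T_{uc})$, then so does every lattice $\Gamma<G$.
\end{proposition}

\begin{proof}
Choose a Borel set $\Omega$ with $G=\bigsqcup_{\gamma\in\Gamma}\Omega\gamma$, and normalize the Haar measure so that $\Omega$ has measure $1$. Let $\pi$ be a representation of $\Gamma$ on a uniformly convex space $\B$, with almost invariant vectors. Extend each $f\in L^2(\Omega;\B)$ to $G$ by $f(h\gamma)=\pi(\gamma)^{-1}f(h)$. The formula $(\tilde\pi(g)f)(h)=f(g^{-1}h)$ defines the induced representation of $G$ on the uniformly convex space $L^2(\Omega;\B)$.

Let $K\subseteq G$ be compact and let $\varepsilon>0$. Choose a compact $\Omega_0\subseteq\Omega$ of measure at least $1-\varepsilon$. The set $F=\Gamma\cap\Omega_0^{-1}K^{-1}\Omega_0$ is finite, so there is a unit vector $\xi$ with $\Vert\pi(\gamma)\xi-\xi\Vert^2\leq\varepsilon$ for all $\gamma\in F$. Let $f$ be equal to $\xi$ on $\Omega$, and let $g\in K$. Outside a subset of $\Omega$ of measure at most $2\varepsilon$, we have $h\in\Omega_0$ and $g^{-1}h\in\Omega_0\gamma$ for some $\gamma\in\Gamma$, which then belongs to $F$. Hence
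$$\Vert\tilde\pi(g)f-f\Vert^2\leq\varepsilon+4\cdot2\varepsilon .$$
So $\tilde\pi$ has almost invariant vectors, and therefore a non-zero invariant vector. By Fubini's theorem this vector is almost everywhere constant on $G$, and its value is a non-zero element of $\B^{\pi(\Gamma)}$.
\end{proof}

\section{Averaging operations on Heisenberg groups over $\Lambda$}
\label{averaging sec}

This section contains the main step of the proof. We use the notation of \S\ref{Heisenberg subsec}, for either triple.

\begin{theorem}
\label{Heisenberg thm}
Let $H$ act with bounded orbits on a uniformly convex space $\B$. If $\xi\in\B$ is fixed by $Y_0$ and $Z_0$, then $P_{X_3}\xi$ is fixed by $Y_{-1}$.
\end{theorem}

\begin{proof}
By Lemma \ref{ergodic lemma}, $H$ has a fixed point. The maps $P_A$ do not depend on the choice of origin, so we may take this point as the origin and assume that the action is linear. For $a,b\leq3$, write $P_a=P_{X_a}$ and $Q_b=P_{Z_b}$. These are linear contractions.

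For $a\leq 3$ and $c\leq0$, the group $X_a$ normalizes $Y_cZ_{a+c}$, and so it preserves the fixed space of that group. By Observation \ref{P obs},
\begin{equation}
\label{preserve eq}
\text{if $\eta$ is fixed by $Y_c$ and $Z_{a+c}$, then so is $P_a\eta$.}
\end{equation}
In the same way, since $Z_3$ is central, each $Q_b\xi$ is fixed by $Y_0$. Thus \eqref{preserve eq} shows that $P_3Q_2\xi$ is fixed by $Y_{-1}$, and it remains to prove that
\begin{equation}
\label{goal eq}
P_3(\xi-Q_2\xi)=0 .
\end{equation}

Let $N\in\N$ and $\theta=1/N$, and put $r=1-\delta(1/3)<1$. Since $Q_0\xi=\xi$, the vector $\xi-Q_2\xi$ is the sum of the $2N$ vectors
$$\eta_b=Q_b\xi-Q_{b+\theta}\xi,\qquad b=0,\theta,\dots,2-\theta .$$
Each $\eta_b$ has norm at most $2\Vert\xi\Vert$, is fixed by $Y_0$ and $Z_b$, and lies in $\ker Q_{b+\theta}$. We claim that
\begin{equation}
\label{contraction eq}
\Vert P_{a+\theta}\eta_b\Vert\leq r\Vert P_a\eta_b\Vert\qquad\text{for } 2\leq a\leq 3-\theta .
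\end{equation}

Put $\zeta=P_a\eta_b$. As $b-a\leq0$, it is fixed by $Y_{b-a}$, by \eqref{preserve eq}. It also lies in $\ker Q_{b+\theta}$, because this closed subspace is $X_a$-invariant. Hence $0$ is in the closed convex hull of $Z_{b+\theta}\zeta$, which gives the first inequality in
$$\Vert\zeta\Vert\leq\sup_{g\in Z_{b+\theta}}\Vert g\zeta-\zeta\Vert\leq2\sup_{g\in X_{a+\theta}}\Vert g\zeta-\zeta\Vert .$$
The second holds because every element of $Z_{b+\theta}$ is a commutator $[g,y(\tau^{b-a})]$ with $g\in X_{a+\theta}$, and $y(\tau^{b-a})$ fixes $\zeta$. So some $g\in X_{a+\theta}$ satisfies $\Vert g\zeta-\zeta\Vert\geq\frac13\Vert\zeta\Vert$. The midpoint of $\zeta$ and $g\zeta$ lies in $C_{X_{a+\theta}}(\eta_b)$. By Observation \ref{P obs} and uniform convexity,
$$\Vert P_{a+\theta}\eta_b\Vert=\left\Vert P_{a+\theta}\frac{\zeta+g\zeta}{2}\right\Vert\leq\left\Vert\frac{\zeta+g\zeta}{2}\right\Vert\leq r\Vert\zeta\Vert,$$
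which is \eqref{contraction eq}.

Applying \eqref{contraction eq} for $a=2,2+\theta,\dots,3-\theta$ gives $\Vert P_3\eta_b\Vert\leq r^N\Vert P_2\eta_b\Vert\leq2r^N\Vert\xi\Vert$. Summing over $b$,
$$\Vert P_3(\xi-Q_2\xi)\Vert\leq4Nr^N\Vert\xi\Vert .$$
Letting $N\to\infty$ proves \eqref{goal eq}.
\end{proof}

\section{Fixed points for $\SL_3(\Lambda)$ and $\SL_3(\R)$}
\label{fixed sec}

In this section, we first show that one projection yields a fixed point for $\SL_3(\Lambda)$, and then transfer the result to $\SL_3(\R)$.

\begin{theorem}
\label{ring thm}
Let $\SL_3(\Lambda)$ act on a uniformly convex space. Assume that $\Vert g\cdot0\Vert$ is bounded as $g$ ranges over the elements with entries in $\Lambda_3$. Then the action has a fixed point.
\end{theorem}

\begin{proof}
The group $\SL_3(\Lambda_0)$ and the two groups $H$ of \S\ref{Heisenberg subsec} have bounded orbits. By Lemma \ref{ergodic lemma}, $\SL_3(\Lambda_0)$ fixes a point $\xi$. We show that $\zeta=P_{X_3}\xi$ is fixed by the whole group.

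Let $\ell_{i,j}$ be the supremum of those $a$ for which $e_{i,j}(\Lambda_a)$ fixes $\zeta$. The definition of $\zeta$, and Theorem \ref{Heisenberg thm} applied to both triples, give
$$\ell_{1,2}\geq3,\qquad\ell_{2,3}\geq-1,\qquad\ell_{3,1}\geq-1 .$$
By \eqref{Steinberg eq}, it follows that no $\ell_{i,j}$ is $-\infty$, and that $\ell_{i,k}\geq\ell_{i,j}+\ell_{j,k}$ for distinct $i,j,k$. Therefore
$$\ell_{1,2}\geq\ell_{1,3}+\ell_{3,2}\geq(\ell_{1,2}+\ell_{2,3})+(\ell_{3,1}+\ell_{1,2})\geq\ell_{1,2}+1 .$$
So $\ell_{1,2}=\infty$, and hence $\ell_{1,3}=\ell_{3,2}=\infty$. Then $\ell_{2,3}\geq\ell_{2,1}+\ell_{1,3}$ and $\ell_{3,1}\geq\ell_{3,2}+\ell_{2,1}$ are infinite, and so is $\ell_{2,1}\geq\ell_{2,3}+\ell_{3,1}$. We conclude by Lemma \ref{generation lemma}.
\end{proof}

For $n\in\N$, let $K_n$ be the compact set $\{g\in\SL_3(\R):\Vert g\Vert\leq2^n\}$. Given an action of $\SL_3(\R)$, denote
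$$D_n(\xi)=\sup_{g\in K_n}\Vert g\xi-\xi\Vert .$$
This is finite if the action is continuous or linear.

\begin{theorem}
\label{real thm}
Let $\SL_3(\R)$ act on a uniformly convex space $\B$, with all $D_n(\xi)$ finite. Then there is $n\in\N$ such that every $\xi\in\B$ lies within distance $2nD_n(\xi)$ of a fixed point.
\end{theorem}

\begin{proof}
If $g\in K_{kn}$ has polar decomposition $g=up$, then $g=(up^{1/k})(p^{1/k})^{k-1}$ is a product of $k$ elements of $K_n$. Thus $K_n$ generates $\SL_3(\R)$, and $D_{kn}\leq kD_n$.

It suffices to find $n$ such that for every $\xi$ there is $\xi'$ with
\begin{equation}
\label{halving eq}
\Vert\xi'-\xi\Vert\leq nD_n(\xi)\qquad\text{and}\qquad D_n(\xi')\leq\tfrac12D_n(\xi).
\end{equation}
Indeed, iterating \eqref{halving eq} gives a Cauchy sequence whose limit is fixed by $K_n$ and lies within $2nD_n(\xi)$ of $\xi$.

Suppose instead that for each $n$ there is a point $\xi_n$ for which no $\xi'$ satisfies \eqref{halving eq}. Then $d_n=D_n(\xi_n)>0$. Define rescaled actions $\rho_n$ of $\SL_3(\R)$ on $\B$ by
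$$\rho_n(g)\eta=\frac{g(\xi_n+d_n\eta)-\xi_n}{d_n}.$$
They satisfy $\Vert\rho_n(g)0\Vert\leq k$ for $g\in K_{kn}$. If $g=(g_n)\in\SL_3(\Lambda)$ has entries in $\Lambda_k$, where $k\in\N$, then we may take $g_n\in K_{(k+1)n}$ for all large $n$. Hence
$$g\cdot(\eta_n)=(\rho_n(g_n)\eta_n)$$
defines an action of $\SL_3(\Lambda)$ on $\B_\omega$, with $\Vert g\cdot0\Vert\leq k+1$ for such $g$. By Theorem \ref{ring thm}, it has a fixed point $(\eta_n)$.

Put $\xi_n'=\xi_n+d_n\eta_n$, and choose $g_n\in K_n$ with $\Vert g_n\xi_n'-\xi_n'\Vert\geq\frac12D_n(\xi_n')$. The sequence $(g_n)$ defines an element of $\SL_3(\Lambda)$, so
$$\lim_\omega\frac{D_n(\xi_n')}{d_n}\leq2\lim_\omega\Vert\rho_n(g_n)\eta_n-\eta_n\Vert=0 .$$
Also, $\Vert\xi_n'-\xi_n\Vert\leq nd_n$ for large $n$, since $(\eta_n)$ is bounded. So the pair $\xi_n,\xi_n'$ satisfies \eqref{halving eq} for $\omega$-almost every $n$, a contradiction.
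\end{proof}

\section{Banach property (T) for $\SL_3(\Z)$}
\label{SL sec}

For linear actions, Theorem \ref{real thm} gives:

\begin{corollary}
\label{SL3R coro}
The group $\SL_3(\R)$ has property $(T_{uc})$.
\end{corollary}

\begin{proof}
Consider a representation on a uniformly convex space with almost invariant vectors, and let $n$ be given by Theorem \ref{real thm}. There is a unit vector $\xi$ with $2nD_n(\xi)<1$. Some invariant vector is then at distance less than $1$ from $\xi$, and so it is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
The group $\SL_3(\Z)$ is a lattice in $\SL_3(\R)$. It has property $(T_{uc})$ by Corollary \ref{SL3R coro} and Proposition \ref{lattice prop}, and Proposition \ref{renorm prop} completes the proof.
\end{proof}

\section{Banach property (T) for simple Lie groups}
\label{Lie sec}

To reach the other Lie groups we follow \cite[\S 8]{Opp} and use Veech's version of the Howe--Moore theorem:

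\begin{theorem}[\cite{Vee}]
\label{Veech thm}
Let $\pi$ be a representation of a connected simple real Lie group with finite center on a reflexive space $\B$, with no non-zero invariant vector. Then, for all $\xi\in\B$ and $\eta\in\B^*$, the function $g\mapsto\langle\pi(g)\xi,\eta\rangle$ vanishes at infinity.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Lie thm}]
By Propositions \ref{renorm prop} and \ref{lattice prop}, it suffices to show that $G$ has property $(T_{uc})$. Let $\pi$ be a representation of $G$ on a uniformly convex space, with almost invariant vectors. Averaging these vectors over the finite center shows that the subspace fixed by the center also has almost invariant vectors. We may therefore assume that $G$ is the adjoint group, a subgroup of $\GL(\mathfrak g)$, where $\mathfrak g$ is the Lie algebra of $G$.

Every finite-dimensional $\mathfrak{sl}_3(\R)$-module integrates to $\SL_3(\R)$, because $\SL_3(\mathbb C)$ is simply connected. Applied to the module $\mathfrak g$, this gives a continuous homomorphism $\varphi:\SL_3(\R)\to G$. Its image contains a non-trivial unipotent element, so it is not relatively compact. By Corollary \ref{SL3R coro}, $\pi\circ\varphi$ fixes a vector $\xi\neq0$. If $\langle\xi,\eta\rangle\neq0$, then $g\mapsto\langle\pi(g)\xi,\eta\rangle$ is a non-zero constant on the image of $\varphi$, and thus does not vanish at infinity. By Theorem \ref{Veech thm}, $\pi$ has a non-zero invariant vector.
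\end{proof}

\end{document}
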